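# Sharp onset of unstable dimension variability in two coupled chaotic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viana and Grebogi argued, with numerical support, that a saddle-repeller bifurcation produces unstable dimension variability in a pair of coupled chaotic maps. We prove a stronger, global statement on an explicit parameter rectangle that contains their simulations. At every parameter beyond the bifurcation, and at none before it, each open set eventually covers the whole torus and repellers are dense. Saddles are also dense, for almost every such parameter, and for all of them in a smaller rectangle. Along almost every trajectory, the finite-time transversal Lyapunov exponent takes both signs infinitely often, however long the time window. We also give an exponential lower bound on the fraction of positive exponents, and show that arbitrarily close models fail to shadow each other.

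## I. Introduction

A chaotic model is useful for following individual trajectories only if these survive small changes in the model. Hyperbolicity guarantees this. It fails in a strong way when a chaotic set contains periodic orbits with different numbers of unstable directions, which is called *unstable dimension variability* [1–3]. Finite-time Lyapunov exponents are then expected to change sign [2], and shadowing can break down [4]. The strongest form is *hetero-chaos* [5], where there is a dense trajectory and periodic orbits of two unstable dimensions are each dense.

Proofs of such behavior have mostly concerned systems designed for the purpose. Blenders produce it in open sets of diffeomorphisms [6], and they appear in sufficiently small unfoldings of suitable saddle-node and heterodimensional cycles [7,8]. Das and Yorke obtained both dense families for smooth torus maps with an expanding cone field and a quasiperiodic curve [9]. Saiki, Takahasi and Yorke did so for piecewise linear baker maps [10]. Piecewise linearity also allows exact thresholds on an invariant synchronization manifold [11] and explicit non-invertible blenders [12].

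Viana and Grebogi [13] studied two nonlinearly coupled maps, which reduce to the map of Grebogi, Ott and Yorke [14] with reinjection. They attributed the onset of unstable dimension variability to a saddle-repeller bifurcation, and found time-10 exponents of both signs numerically. The results above do not settle this case. The map has a fold and a discontinuity, and its transversal derivative ranges from zero to more than twice the longitudinal one, so neither direction dominates. We know of no earlier proof for it.

Here we show that the bifurcation is the exact threshold at which the *entire torus* becomes a chaotic set with unstable dimension variability. We then prove hetero-chaos, and the sign changes for all window lengths along Lebesgue typical trajectories. No argument is perturbative or computer assisted. We borrow the covering idea behind blenders [6,12], the variation estimate of Lasota and Yorke and its use for random compositions [15], and the snap-back construction of repellers [16].

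Section II presents the map and the results. Section III constructs a repelling circle and connects a saddle to it. Section IV follows the reinjected trajectories, and Section V treats the density of saddles. Section VI covers finite-time exponents and shadowing, and the last Section lists what remains open.

## II. Coupled maps and their threshold

In coordinates along and across the synchronization line, the system of Ref. [13] is

$$
\theta_{n+1}=2\theta_n \pmod{2\pi},\qquad z_{n+1}=\alpha z_n+z_n^2+\beta\cos\theta_n \pmod L, \tag{1}
$$

where $h=\pi/\sqrt2$, $L=2h$ and $-h<z\le h$. We call the map $F$ and its phase space $X$. Throughout,

$$
0<\alpha<1,\qquad 0<\beta\le\tfrac14,\qquad \beta_*=\tfrac14(1-\alpha)^2,\qquad r=\sqrt{\beta_*+\beta/2}. \tag{2}
$$

The saddle-repeller bifurcation occurs at $\beta=\beta_*$. The time-$n$ transversal exponent at $x_0=(\theta_0,z_0)$ is

$$
\lambda_2(x_0,n)=\frac1n\sum_{j=0}^{n-1}\ln|\alpha+2z_j|. \tag{3}
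$$

We call the line $z=h$ the *cut*. A periodic orbit avoiding it is a *saddle* or a *repeller* according as its transversal multiplier has modulus below or above one.

We prove the following four statements for $\beta>\beta_*$.

**(A)** *Every nonempty open set $U$ satisfies $F^n(U)=X$ for some $n$. Repellers are dense in $X$, and there is a saddle.*

**(B)** *Saddles are dense in $X$ whenever $\alpha\ge0.6$ and $\beta\le0.07$. For each $\alpha\in(0,1)$, they are dense for Lebesgue almost every $\beta\in(\beta_*,\frac14]$.*

**(C)** *For Lebesgue almost every $x_0$ and every $n\ge1$, we have $\lambda_2(x_i,n)<0$ for infinitely many $i$, and*

$$
\liminf_{T\to\infty}\frac1T\,\#\{i<T:\lambda_2(x_i,n)\ge\ln(1+r)\}\ \ge\ C^{-1}e^{-Kn},\qquad K=\ln8+\frac{\ln2\,\ln4}{|\ln\nu|}. \tag{4}
$$

*Here $\nu$ is any number in $(|1-2r|,1)$, and $C$ depends only on $\alpha,\beta,\nu$.*

**(D)** *There is $\delta>0$ with the following property. For every $\beta'\ne\beta$ in the range (2) and close enough to $\beta$, an open dense set of initial conditions gives trajectories of $F_\beta$ that no trajectory of $F_{\beta'}$ follows forever within distance $\delta$.*

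The histograms of Ref. [13] use $\alpha=0.7$ and $\beta=0.04$, $0.07$, $0.15$. Statements (A), (C) and (D) apply to all three values, and the first part of (B) applies to the first two.

Put $w=z+\alpha/2$ and $c=\frac14-\beta_*$. The transversal map becomes

$$
w_{n+1}=w_n^2+c_{\theta_n}-k_nL,\qquad c_\theta=c+\beta\cos\theta,\qquad k_n\in\{0,1,2\}, \tag{5}
$$

on the interval $(a,b]$, where $a=\alpha/2-h$ and $b=\alpha/2+h$. We have $1.72<|a|<b<2.73$, and the transversal derivative is $2w$. Below, $C$ denotes constants that may change from line to line.

If $\beta\le\beta_*$, the band $|w|\le\frac12$ maps into itself. It contains no repeller and no positive finite-time exponent. Hence the threshold in (A) and (C) is exact. From now on $\beta>\beta_*$, except when we continue functions analytically in $\beta$.

## III. Repelling circle and period-2 saddle

### A. The circle

A graph $\Gamma=\{w=-\gamma(\theta)\}$ with $k_n=1$ is invariant if

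$$
\gamma(\theta)=\sqrt{L-c_\theta-\gamma(2\theta)}. \tag{6}
$$

Let $m=\sqrt{h+\alpha^2/4-1/4}>1.4$ and $\gamma_1=\sqrt{L-c+1/4-m}<1.82$. The inequality $\gamma_1<|a|$ is equivalent to

$$L+\tfrac14<m+h^2-\alpha(h-\tfrac12).$$

The right side decreases with $\alpha$ and exceeds $4.70$ at $\alpha=1$, while the left side is below $4.70$. So the inequality holds.

Since $m^2=L-c-\frac14-|a|$, the right side of Eq. (6) preserves continuous functions with values in $[m,\gamma_1]$. It contracts them by $1/(2m)$, and the differentiated equation contracts by $1/m$. Thus $\Gamma$ exists, avoids the cut, and is $C^1$ with $|\gamma'|\le\beta/(2m-2)<\frac13$. Both contractions persist for complex $\beta$ near $[0,\frac14]$. There $\gamma$ is holomorphic in $\beta$, with bounded $\theta$-derivative.

However, $\gamma$ *is not analytic at* $\theta=0$. Otherwise $\gamma(2\theta)=L-c_\theta-\gamma(\theta)^2$ would extend it to a periodic entire function bounded by $e^{C(1+|\theta|)}$, hence to a trigonometric polynomial. This is nonconstant because $\beta>0$. Comparing the highest frequencies shows that its top Fourier coefficient is $-1$, which contradicts $\gamma_1-m<1$.

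When $k_n=1$, the displacement $y=w+\gamma(\theta)$ obeys

$$
y_{n+1}=\big(w_n-\gamma(\theta_n)\big)\,y_n. \tag{7}
$$

Fix $0<\varepsilon<\min(0.03,|a|-\gamma_1)$ and let $S$ be the strip $|y|<\varepsilon$. In $S$ the factor in Eq. (7) has modulus between $2.7$ and $3.7$. Every point of $S$ therefore has a preimage in $S$ over each preimage of its angle. It follows that any neighborhood of a point of $\Gamma$ has an image containing $S$.

To show that an image of $S$ is all of $X$, we iterate backwards. At each step we may choose the sign of $\cos\theta$. Set $v_-=a^2+c-L$ and $v_+=b^2+c-L$, and note that $v_->-1.23\alpha>-m$. There are three moves.

1. If $w\le v_+$, choose $\cos\theta\ge0$ and the preimage $\sqrt{w+L-c_\theta}\in[m,b]$. After at most two such moves, $w>v_+$ or $w\ge1.8$.
2. If $w>v_+$ or $w\ge1.8$, choose $\cos\theta\le0$ and the preimage $-\sqrt{w-c_\theta}$. The radicand is below $h+\frac12<a^2$. It exceeds $b^2-L>\alpha h$ in the first case and is at least $1.55$ in the second. Both bounds exceed $(1.23\alpha)^2$, so the preimage lies in $(a,v_-)$.
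3. If $w<v_-$, choose $\cos\theta\ge0$ and the preimage $-\sqrt{w+L-c_\theta}\in(a,-m]$. This move can be repeated indefinitely, and by Eq. (7) it divides $|y|$ by at least $2.8$.

Every point thus reaches $S$ in a bounded number of backward steps. We conclude that *every neighborhood of a point of $\Gamma$ has an image equal to $X$*.

### B. The saddle and its unstable manifold

Over the period-2 angles $\pm\theta_P$, where $\theta_P=2\pi/3$, the transversal map is $w\mapsto w^2+c-\beta/2$ modulo $L$. It fixes $p=\frac12-r$ and $q=\frac12+r<1.113$. Since $|2p|<1$, the orbit $P=\{(\pm\theta_P,p)\}$ is a saddle. The interval $B=(-q,q)$ is attracted to $p$, and $B'=\{|2w|\le1+r\}\subset B$ maps into its own interior.

Consequently, given $\nu\in(|2p|,1)$, there is $\eta>0$ with the following property. As long as the angles stay within $\eta$ of $\pm\theta_P$, a trajectory starting in $B'$ remains in $B'$, and

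$$
|\partial w_j/\partial w_0|\le C\nu^j. \tag{8}
$$

The points $F^{2j}(\theta_P+4^{-j}t,p)$ therefore converge, for $|t|<\eta$, to a local unstable curve $(\theta_P+t,\psi(t))$. For fixed $\alpha$, one choice of $\nu$ and $\eta$ works for all $\beta\in[0,\frac14]$. The convergence extends to a complex neighborhood, so $\psi$ is analytic in $(t,\beta)$. We write $\mathcal W$ for the set of points reached from this curve without touching the cut.

Iterate the curve with all $k_j=0$, and define

$$
\Delta_j(t,\beta)=w_j-\gamma(\theta_j). \tag{9}
$$

At $\beta=0$ we have $w_j=\alpha/2<m$. Hence *the analytic function $\Delta_j(t,\cdot)$ never vanishes identically*.

At $t=0$ we have $\Delta_j<0$ for all $j$. On the other hand, if $\theta_P+t$ is a dyadic multiple of $2\pi$, then eventually

$$w_{j+1}-w_j=(w_j-\tfrac12)^2+\beta-\beta_*,$$

so $w_j\to\infty$. Let $J$ be the first index for which $\Delta_J$ is positive somewhere. The earlier iterates all lie in $[-1,\gamma_1]$. Take a compact interval $I$ running from $t=0$ to the first point where $\Delta_J$ reaches a small positive value. Over $I$ no reduction modulo $L$ occurs up to time $J$, and $\Delta_J$ takes both signs. At a zero $t_0\in I$ the next iterate lies on $\Gamma$. Thus $\mathcal W$ meets $\Gamma$.

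## IV. Behavior of reinjected trajectories

### A. Trajectories over the period-2 angles

We first show that very few trajectories over $\theta_P$ avoid $B$. Let $D=[a,-q]\cup[q,b]$. A *cylinder* of order $n$ is a nonempty set of values $w_0$ for which Eq. (5), with prescribed $k_0,\dots,k_{n-1}$, gives $w_0,\dots,w_n\in D$ with prescribed signs.

Cylinders are closed intervals, possibly points, with disjoint interiors. On each of them $w_0\mapsto w_n$ is monotone, with bounded distortion because $|2w|\ge2q>1$ on $D$. Let $\Pi$ be the minimum modulus of its derivative. Let $\Lambda_n$ be the total length of the cylinders of order $n$, and let $\mathcal C$ be the compact set of points lying in cylinders of every order. We claim that

$$
Z_n=\sum_{\text{cylinders of order }n}\Pi^{-1}\longrightarrow0. \tag{10}
$$

Since $\Lambda_n\le LZ_n$, this implies that $\mathcal C$ has measure zero.

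First, $\mathcal C$ contains no interval. Define the *size* of an interval as its length, doubled if $a$ or $b$ is an endpoint. The image of an open interval in $\mathcal C$ avoids $B$, so it is cut at most once. Its longer piece has size at least the length of the whole image. Passing to this piece multiplies the size by at least $\min\{2q,(|a|+q)/2\}>1$, which cannot continue forever.

Call a cylinder *long* if its $n$-th image has length at least $0.1$. By compactness there is $j_0$ such that every interval of that length in $D$ has a definite part outside the cylinders of order $j_0$. By bounded distortion, the long cylinders contribute at most $C(\Lambda_n-\Lambda_{n+j_0})$ to $Z_n$. Each has a bounded number of subcylinders of the next order.

Now give weight $\frac12$ to cylinders whose image contains $a$ or $b$, and weight $1$ to the others. Let $Z_n'$ be the weighted version of $Z_n$. A short cylinder has either at most one subcylinder, or two of weight $\frac12$. The next derivative factor is at least $2q$, and it exceeds $3$ if the cylinder itself has weight $\frac12$. Therefore

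$$
Z'_{n+1}\le\max\{1/(2q),\,2/3\}\,Z'_n+C(\Lambda_n-\Lambda_{n+j_0}).
$$

The last term tends to zero because $\Lambda_n$ is nonincreasing. This proves Eq. (10).

Call a point *stable* if its angle eventually maps to $\theta_P$ and its trajectory converges to $P$ without touching the cut. The maps between vertical fibers are piecewise nonconstant polynomials. Hence stable points form an open dense subset of the fiber over each preimage of $\theta_P$.

### B. Covering of the torus and density of repellers

Any nonempty open $U$ contains a stable point. By Eq. (8), it therefore contains a thin rectangle whose horizontal segments are mapped to graphs over $\theta_P+I$, as close to $\psi$ as we wish. After $J$ further steps, say at time $n$, the function $w_n-\gamma(\theta_n)$ takes both signs on the rectangle. The cut has not been touched.

This function takes both signs on some *vertical* segment. Otherwise the angles over which it is nonnegative, and those over which it is nonpositive, would be two nonempty closed sets covering an interval. They would intersect, and a nonconstant polynomial in $w_0$ would vanish identically.

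Take a point where the sign changes along that segment. None of $w_0,\dots,w_{n-1}$ vanishes there, since $w_n$ would be an even function of the first vanishing $w_j$, which is a local coordinate. So $F^{n+1}$ maps an open subset of $U$ diffeomorphically onto a neighborhood of a point of $\Gamma$. By Sec. III A, some image of $U$ is $X$.

The forward images of the cut and of the line $w=0$ form countably many curves. Choose a point of $U$ outside them. On a small closed rectangle $Q\subset U$ around it, some iterate of $F$ has a smooth inverse branch $H_1$ with values in $S$. The preceding argument, applied to the interior of $Q$, gives an inverse branch $H_3$ from a neighborhood $V$ of a point of $\Gamma$ into $Q$.

For large $j$, an inverse branch $H_2$ of $F^j$ inside $S$ maps $H_1(Q)$ into $V$, with arbitrarily small derivative. Then $H_3H_2H_1$ is a contraction of $Q$, and its fixed point is a repeller. This proves (A).

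The same choice of a point outside those curves gives a further consequence. *For any nonempty open sets $U$ and $V$, some iterate maps a nonempty open part of $U$ continuously into $V$.* In particular there is a dense trajectory, by Baire's theorem.

## V. Density of saddles

Call the stable points of $\mathcal W$ *homoclinic*. Each is a limit of saddles. To see this, take a long piece of its trajectory, starting at the angle $\theta_P+4^{-j}t$ and ending at $\theta_P$. The corresponding inverse branch of the doubling map has a fixed point, whose periodic orbit follows these angles within $O(4^{-j})$. By Eq. (8), for large $j$ the transversal return map sends $B'$ into itself with derivative $O(\nu^{2j})$. Its fixed point is a saddle, whose orbit passes arbitrarily near the homoclinic point as $j\to\infty$.

Images of homoclinic points are homoclinic. By the end of Sec. IV, statement (B) therefore follows once homoclinic points are dense in *some* open set.

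### A. Every parameter in a rectangle

Let $\alpha\ge0.6$, so that $\beta_*\le0.04$, and let $\beta\le0.07$. Write $s=|\cos(\theta/2)|$. The two preimages $\theta^\pm$ of $\theta$ satisfy $\cos\theta^\pm=\pm s$, and their values of $s$ are $s^\pm=\sqrt{(1\pm s)/2}$.

We need a number $M\in(0,\frac12)$ such that

$$
c+(M^2+c-\beta/2)^2\le M,\qquad (M^2+c-\beta)^2+2\beta\le\tfrac14-\tfrac32\beta_*. \tag{11}
$$

Take $M=\frac12-e_1$, where

$$e_1=2.5\beta_*+1.7\beta,\qquad e_2=\beta_*+\beta/2+e_1-e_1^2,\qquad e_3=e_2+\beta/2.$$

Conditions (11) become $e_1^2+e_2^2\le2\beta_*+\beta/2$ and $e_3-e_3^2\ge2\beta+\frac32\beta_*$. On $[0,0.04]\times[0,0.07]$ we have $e_2,e_3<\frac12$, so the first left side is convex in $(\beta_*,\beta)$ and the second is concave. It suffices to check the corners. The origin gives equalities, and the other corners give:

| $(\beta_*,\beta)$ | $e_1^2+e_2^2$ | $2\beta_*+\beta/2$ | $e_3-e_3^2$ | $2\beta+\frac32\beta_*$ |
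|---|---|---|---|---|
| $(0.04,\,0)$ | $<0.027$ | $0.080$ | $>0.113$ | $0.060$ |
| $(0,\,0.07)$ | $<0.034$ | $0.035$ | $>0.144$ | $0.140$ |
| $(0.04,\,0.07)$ | $<0.109$ | $0.115$ | $>0.202$ | $0.200$ |

Repeating the choice $\theta^-$ gives a backward sequence converging to the period-2 angles. Start at $w=0$ far back along this sequence and iterate forward. In the limit we obtain a point $(\theta,\varphi(\theta))\in\mathcal W$, with

$$
\varphi(\theta)=\varphi(\theta^-)^2+c-\beta s>0. \tag{12}
$$

The step $s\mapsto s^-$ exchanges $s\ge\frac12$ with $s\le\frac12$. By induction and the first condition in (11), $\varphi\le M$ where $s\le\frac12$, and $\varphi\le M^2+c-\beta/2$ where $s\ge\frac12$. In particular no reduction occurs, and $\varphi(\theta^+)\le M^2+c-\beta s^+$.

Consider the region

$$
\mathcal R=\{\varphi(\theta)\le w\le u(\theta)\},\qquad u=\tfrac12-\tfrac32\beta_*(1-s).
$$

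It has interior points near $\theta=0$. We claim that every point of $\mathcal R$ has a preimage in $\mathcal R$.

If $w-c-\beta s\ge\varphi(\theta^+)^2$, take the positive preimage over $\theta^+$. It lies in $\mathcal R$, because $\beta>\beta_*$ and $1-s\ge3(1-s^+)$ give

$$
w-c-\beta s\le\tfrac14-\tfrac12\beta_*(1-s)\le\tfrac14-\tfrac32\beta_*(1-s^+)\le u(\theta^+)^2.
$$

Otherwise take the positive preimage over $\theta^-$. It is at least $\varphi(\theta^-)$ by Eq. (12), and its square satisfies

$$
w-c+\beta s<(M^2+c-\beta s^+)^2+2\beta\big(2(s^+)^2-1\big).
$$

The right side increases with $s^+\in[1/\sqrt2,1]$. By (11) it is at most $\frac14-\frac32\beta_*\le u(\theta^-)^2$, which proves the claim.

Now follow a point of $\mathcal R$ backwards in $\mathcal R$ for $j$ steps. Replace its transversal coordinate by $\varphi$, and iterate forward. The new trajectory lies in $\mathcal W$, is positive, and stays below the old one. Their gap obeys

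$$d'=d(2w-d)\le d(1-d),$$

so the final gap tends to zero as $j\to\infty$. Thus $\mathcal W$ is dense in *every* vertical fiber of $\mathcal R$. Over preimages of $\theta_P$ the stable points are open and dense, so homoclinic points are dense in the interior of $\mathcal R$.

### B. Almost every parameter

Now fix any $\alpha\in(0,1)$. We use the following observation twice.

*Let $\mathcal H$ be a family of bounded holomorphic functions of $\beta$ on a disc, none identically zero. If $\mathcal H$ has zero length (one-dimensional Hausdorff measure) in the supremum norm, then the real zeros of its members form a null set.*

Indeed, suppose $f$ has a zero of order $j$ at $\beta$. Near the pair $(f,\beta)$, the implicit function theorem makes the zero of the $(j-1)$-th derivative a Lipschitz function of $f$. Since $\mathcal H$ is separable, countably many such neighborhoods cover the pairs of each order. Lipschitz maps preserve zero length, and the observation follows.

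The angles whose orbit is not dense form a null set, and $t\mapsto\Delta_j(t,\cdot)$ is locally Lipschitz. Hence, *for almost every $\beta$, the angle at which $\mathcal W$ meets $\Gamma$ in Sec. III B has a dense orbit*.

Next we show that, *for almost every $\beta$, every point of $\mathcal W$ over a preimage of $\theta_P$ is homoclinic*. The transversal coordinates of such points and of their iterates are values of countably many analytic functions $G(\beta)$ on $[0,\frac14]$. These functions are indexed by $t$ and the finite sequence of integers $k_j$.

At $\beta=0$ the trajectory stays at $\alpha/2$ until the first nonzero $k_j$, and it has modulus above $3.9$ from then on. Thus

$$
G(0)=\alpha/2\quad\text{or}\quad|G(0)|>3.9. \tag{13}
$$

In particular, the cut is touched for only countably many $\beta$. It remains to exclude $G(\beta)\in\mathcal C$.

Let $\sigma$ be the infinite itinerary of a point of $\mathcal C$ at some parameter. Its steps are inverted by $\pm\sqrt{w+kL-c+\beta/2}$. Here $k=0$ is applied only to positive $w$, and $k=2$ occurs only with the plus sign. For *every* $\beta\in[0,\frac14]$, these branches preserve $[-2.9,-q]\cup[q,3.6]$ and contract by $1/(2q)\le1/(2-\alpha)$.

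They therefore define a trajectory $\zeta_{\sigma,j}(\beta)$, $j\ge0$, for all these parameters. By uniform contraction, it is bounded and holomorphic on a neighborhood of $[0,\frac14]$ independent of $\sigma$ and $j$. Equation (13) gives $G\not\equiv\zeta_{\sigma,0}$.

Fix $\beta_0$, and use Eq. (10) to choose $N$ with $Z_N<\frac14$ at $\beta_0$. Consider the itineraries occurring at real parameters in a small disc about $\beta_0$. By compactness, each of their blocks of length $N$ labels a cylinder at $\beta_0$. Moreover, throughout the disc, the corresponding values $\zeta_{\sigma,j}$ are close to a trajectory in that cylinder.

As long as two itineraries agree,

$$
\zeta_{\sigma,j+1}-\zeta_{\sigma',j+1}=(\zeta_{\sigma,j}+\zeta_{\sigma',j})(\zeta_{\sigma,j}-\zeta_{\sigma',j}).
$$

By the arithmetic-geometric mean inequality, these factors multiply over a block to at least $\Pi/2$ in modulus, if the disc is small. Grouping itineraries by their first $i$ blocks therefore covers the family $\{G-\zeta_{\sigma,0}\}$ by sets of total diameter at most $C(2Z_N)^i\to0$. The observation applies, and countably many discs and functions $G$ give the assertion.

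Fix a parameter with both almost-everywhere properties. Since $\mathcal W$ is a union of graphs, homoclinic points are dense in it. We only have to show that its closure has interior. An analytic arc of $\mathcal W$ meets $\Gamma$ at an angle $\theta_0$ with dense orbit, and there are two cases.

*Transversal intersection.* By Eq. (7), a subarc of length $O(2.7^{-j})$ is stretched in $j$ steps across the whole strip $S$. Its image lies within $O((2/2.7)^j)$ of the angle $\theta_j$. These angles are dense, so $\mathcal W$ is dense in $S$.

*Tangential intersection.* Let $\mathcal G_\tau$ consist of the $C^2$ graphs $g$ over $|\theta-\tau|\le\delta$ that are tangent to $\Gamma$ at $\tau$ and have $|g''|\le C_0$. The image of such a graph has second derivative

$$
\tfrac14\big(2gg''+2g'^2-\beta\cos\theta\big).
$$

Choose $C_0$ large and then $\delta$ small. Then our arc belongs to $\mathcal G_{\theta_0}$, and all these graphs lie in $S$, with $|2g|\le3.7$ and $|g'|\le\frac12$. So $F$, followed by restriction, maps $\mathcal G_\tau$ into $\mathcal G_{2\tau}$. It contracts the distance $\sup|g_1''-g_2''|$ by a factor below $0.95$.

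Iterating along the backward sequence $2^{-i}\tau$ thus defines a limit graph $g_\tau$, continuous in $\tau$. The angles $\theta_j$ come arbitrarily close to each $2^{-i}\tau$, so $g_\tau$ lies in the closure of $\mathcal W$.

The same contraction works on a complex disc, so $g_0$ is analytic, whereas $\gamma$ is not analytic at $0$. Hence there is $\tau_1$, with $|\tau_1|<\delta/2$, such that

$$g_0(\tau_1)\ne-\gamma(\tau_1)=g_{\tau_1}(\tau_1).$$

As $\tau$ moves from $0$ to $\tau_1$, the graphs $g_\tau$ sweep out an open set. This completes the proof of (B).

## VI. Finite-time Lyapunov exponents and shadowing

### A. Positive exponents

Let $t_0$ be the zero of $\Delta_J$ found in Sec. III B. Fix a small $\varepsilon_1>0$, independent of $n$. Let $\ell$ be the least even integer with $\nu^{\ell-n}\le\varepsilon_14^{-n}$, and suppose that

$$
\theta_i=\theta_P+2^{-\ell}t,\qquad |t-t_0|\le\varepsilon_14^{-n}. \tag{14}
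$$

If $w_i,\dots,w_{i+n-1}$ all avoid $B'$, then $\lambda_2(x_i,n)>\ln(1+r)$. Otherwise Eq. (8) puts $x_{i+\ell}$ within $C\varepsilon_14^{-n}$ of $(\theta_P+t_0,\psi(t_0))$. After $J+1$ more steps we have $|y|\le C\varepsilon_14^{-n}$. The trajectory then stays for $n$ steps in $S$, where $|2w|>2.7>1+r$.

So each visit to the interval (14) produces a suitable window, starting at time $i$ or at time $i+\ell+J+1$. This holds *whatever the transversal coordinate*. For almost every $\theta_0$, the visits have frequency $\varepsilon_12^{-\ell}4^{-n}/\pi\ge C^{-1}e^{-Kn}$. Each window is counted at most twice, and Eq. (4) follows.

### B. Negative exponents

Fix $n$, and let $E$ be the set of points with $\lambda_2(x_i,n)\ge0$ for all $i\ge0$. Preimages of null sets under $F$ are null. It therefore suffices to show that the vertical section $E_\theta$ has length $|E_\theta|=0$ for almost every $\theta$. We normalize angular measure to one.

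Since $|2w|<6$, every product of consecutive factors $|2w_j|$ along a trajectory of $E$ is at least $6^{-n}$. Now consider a limit of such trajectories whose initial angles tend to $\theta_P$. It cannot enter $B$, since it would converge to $p$ and have a negative window. It therefore starts in $\mathcal C$ and has $|2w_j|\ge2q$ throughout. By Eq. (10),

$$
|E_\theta|\to0\qquad\text{as }\theta\to\theta_P. \tag{15}
$$

It also follows that a close enough angular approach to $\theta_P$ gives an arbitrarily large expansion, within a bounded time, along every trajectory of $E$. Almost every angle makes such an approach. Hence, for large $N$, the $N$-step transversal derivative on $E_\theta$ is at least $\Pi(\theta)$ in modulus, where $\Pi\ge6^{-n}$ is a step function on dyadic intervals with

$$\int\ln\Pi>\ln24.$$

We next bound the number of cuts. Start at $w=a$ or $b$ and prescribe the integers $k_j$. Then $w_j$, for $j\ge1$, is a nonconstant trigonometric polynomial in $\theta$. Indeed, its top coefficient starts at $\beta/2$ and evolves by $A\mapsto A^2+\beta/2$. So only finitely many angles allow two encounters with $\{a,b\}$ within $N$ steps.

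Surround these angles by dyadic intervals of total measure at most $1/N$. Put $\kappa=2^N$ there and $\kappa=2$ elsewhere, so that $\int\ln\kappa\le\ln4$. By compactness, for small $\delta$, any vertical interval of length $\delta$ is cut into at most $\kappa(\theta)$ pieces in $N$ steps.

Partition the fiber into intervals of length $\delta$, split them into these pieces, and keep the pieces that meet $E_\theta$. If $\delta$ is small, the $N$-step map $f$ satisfies $|f'|\ge\Pi(\theta)/2$ and $|f''|\le C$ on each kept piece $A$. Pushing a density $\rho\ge0$ forward from $A$ gives a density of variation at most

$$
\frac{2}{\Pi(\theta)}\Big(\operatorname{Var}_A\rho+2\sup_A\rho\Big)+C\int_A\rho.
$$

If $A'$ is the partition interval containing $A$, then $\sup_A\rho\le\operatorname{Var}_{A'}\rho+\delta^{-1}\int_{A'}\rho$.

Start with $\rho_0=1$ on the fiber, extended by zero, and repeat this operation every $N$ steps. The mass never exceeds $L$. Summing over the pieces gives $\operatorname{Var}\rho_i\le Y_i$, where

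$$
Y_0=2,\qquad Y_{i+1}=\xi(\theta_{iN})Y_i+C,\qquad \xi=6\kappa/\Pi,\qquad\int\ln\xi<0. \tag{16}
$$

The trajectories of $E$ are never discarded, so

$$
|E_{\theta_0}|\le Y_i\,|E_{\theta_{iN}}|. \tag{17}
$$

Almost surely $\liminf Y_i<\infty$. Otherwise $\ln(Y_{i+1}/Y_i)=\ln\xi(\theta_{iN})+o(1)$, and the ergodic theorem would give $\ln Y_i\to-\infty$, a contradiction.

Since $\xi$ is a dyadic step function, there is $d$ such that $Y_i$ depends only on the first $(i+d)N$ binary digits of $\theta_0/2\pi$. The angle $\theta_{(i+d)N}$ is uniform and independent of those digits. By the conditional Borel-Cantelli lemma, there is almost surely a subsequence on which $Y_i$ is bounded and $\theta_{(i+d)N}\to\theta_P$. On this subsequence $Y_{i+d}\le C(Y_i+1)$ is bounded too. Equations (15) and (17) now give $|E_{\theta_0}|=0$, which completes the proof of (C).

### C. Model shadowability

Consider the two-sided trajectory through $(\theta_P+t_0,\psi(t_0))$, which comes from $P$ and lands on $\Gamma$. It stays away from the cut. Suppose that a two-sided trajectory of $F_{\beta'}$ follows it within $2\delta$, with $\delta$ small and $\beta'$ near $\beta$.

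The angles of the two trajectories agree, because doubling separates distinct nearby angles. By Eq. (8), the past of the new trajectory lies on the unstable curve for $\beta'$. By Eq. (7), its future lies on the circle for $\beta'$. Hence $\Delta_J(t_0,\beta')=0$.

The zeros of this function are isolated, so no such trajectory exists for $\beta'\ne\beta$ close to $\beta$. By compactness, some finite segment already cannot be followed within $2\delta$. Any trajectory of $F_\beta$ that passes close enough to the start of that segment then cannot be followed within $\delta$. By the end of Sec. IV, this includes an open dense set of initial conditions, which proves (D).

## VII. Conclusions

For the coupled maps of Ref. [13], the saddle-repeller bifurcation is the exact point at which the whole torus becomes one chaotic set with unstable dimension variability. The torus is hetero-chaotic at almost every later parameter in the range (2), and at every later parameter when $\alpha\ge0.6$ and $\beta\le0.07$. Longer time windows never remove the sign changes of the transversal exponent. The rate $K$ in Eq. (4) even stays bounded as $\beta\downarrow\beta_*$, so in this bound the long transients affect only the prefactor.

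We have not determined whether the exceptional set in (B) is empty, or whether the negative windows in (C) have positive frequency. Nor have we shown that almost every trajectory is dense or that a physical measure exists.

## References

1. R. Abraham and S. Smale, Proc. Symp. Pure Math. **14**, 5 (1970).
2. S. Dawson, C. Grebogi, T. Sauer, and J. A. Yorke, Phys. Rev. Lett. **73**, 1927 (1994).
3. E. J. Kostelich, I. Kan, C. Grebogi, E. Ott, and J. A. Yorke, Physica D **109**, 81 (1997).
4. G.-C. Yuan and J. A. Yorke, Proc. Amer. Math. Soc. **128**, 909 (2000).
5. Y. Saiki, M. A. F. Sanjuán, and J. A. Yorke, Chaos **28**, 103110 (2018).
6. C. Bonatti and L. J. Díaz, Ann. of Math. **143**, 357 (1996).
7. L. J. Díaz and J. Rocha, Dyn. Stab. Syst. **12**, 109 (1997).
8. D. Li and D. Turaev, Invent. Math. **236**, 1413 (2024).
9. S. Das and J. A. Yorke, SIAM J. Appl. Dyn. Syst. **16**, 2196 (2017).
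10. Y. Saiki, H. Takahasi, and J. A. Yorke, Nonlinearity **34**, 5744 (2021).
11. R. F. Pereira et al., arXiv:1011.6003.
12. P. Glendinning, arXiv:2304.05689; P. A. Glendinning and D. J. W. Simpson, arXiv:2211.05917.
13. R. L. Viana and C. Grebogi, arXiv:chao-dyn/9911027.
14. C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. Lett. **50**, 935 (1983); Ergodic Theory Dynam. Systems **5**, 341 (1985).
15. A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973); J. Buzzi, Trans. Amer. Math. Soc. **352**, 3289 (2000).
16. F. R. Marotto, J. Math. Anal. Appl. **63**, 199 (1978).
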